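\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{bbm}
\usepackage{mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\TV}{\mathrm{TV}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\newtheorem{example}[defn]{Example}

\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}

\numberwithin{equation}{section}

\begin{document}

\title{Products of strong Feller operators from an elementary perspective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Dobrick, H\"olz and Kunze showed that the product of two strong Feller operators, positive or not, is ultra Feller if the state space is completely regular, compactly generated, and either compact or weakly separable in a suitable sense. We give a short proof that needs only basic measure theory and weak compactness in Hilbert space. It applies to every compactly generated Hausdorff space. An example shows that compact generation cannot be omitted.
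\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Products of strong Feller operators}

Consider a topological space $E$ and an operator of the form
\[
    Tf(x) = \int_E f \, \ud k_x \qquad (x \in E),
\]
where $(k_x)_{x \in E}$ is a bounded family of signed or complex Radon measures. One calls $T$ \emph{strong Feller} if $k_x(A)$ depends continuously on $x$ for each Borel set $A$, and \emph{ultra Feller} if $k_x$ depends continuously on $x$ in total variation. The second condition is strictly stronger. However, for positive operators on a Polish space, a classical theorem says that a product $TS$ of strong Feller operators is ultra Feller; see \cite[Theorem~1.5.9]{Revuz} or \cite[Theorem~1.6.6]{Hairer}. In particular, the two notions agree for transition semigroups.

Dobrick, H\"olz and Kunze \cite[Theorem~3.11]{DHK} extended this theorem to signed and complex kernels. Their state space $E$ is completely regular, Hausdorff and compactly generated, and satisfies one of two further conditions:
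\begin{enumerate}[\upshape (a)]
    \item countably many Radon measures suffice to separate the bounded continuous functions on $E$;
    \item $E$ is compact.
\end{enumerate}

\subsection*{The known proofs}

The classical argument has two steps \cite[Lemmas~1.5.10 and~1.5.11]{Revuz}.
\begin{enumerate}[\upshape 1.]
    \item Separability yields one measure that dominates the whole kernel of $S$. Therefore $S$ turns a bounded sequence into one with a pointwise convergent subsequence.
    \item By positivity and Dini's theorem, $T$ turns bounded pointwise convergence into uniform convergence on compact sets.
\end{enumerate}
Neither justification is available in the general setting. In \cite{DHK}, strong Feller operators are instead identified with the weakly compact operators on a norming dual pair, and the theory of Dunford--Pettis \cite{DP} and Grothendieck \cite{Grothendieck} is carried over to such pairs. That proof draws on the Mackey and strict topologies, the theorems of Gantmacher, Eberlein and \v{S}mulian, and descriptions of the weakly compact subsets of AL-spaces and of spaces of measures.

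\subsection*{Contributions of this article}

We keep the classical outline and justify both steps directly.

In the first step, we ask for convergence only on the support of a given Radon measure $\nu$. There, a dominating measure is obtained by averaging the variation of the kernel against $\nu$ (Lemma~\ref{l.support}). This is enough, because the uniform distances between countably many continuous functions on a compact set are attained at countably many points. In the second step, we replace Dini's theorem by an inductive choice of signs (Lemma~\ref{l.signs}).

The result is Theorem~\ref{t.product}, which contains \cite[Theorem~3.11]{DHK} and needs neither (a), nor (b), nor complete regularity. Beyond elementary integration theory, its proof uses only the Radon--Nikodym theorem and the fact that bounded sequences in a Hilbert space have weakly convergent subsequences. We do not reprove the abstract results of \cite{DHK} on norming dual pairs, which have other applications.

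Both lemmas have well-known antecedents. For Markov kernels, the domination argument in Lemma~\ref{l.support} is the familiar reason why an invariant measure of a strong Feller kernel dominates the transition probabilities from the points of its support. Lemma~\ref{l.signs} is a concrete form of the Dunford--Pettis property; for continuous functions, compare \cite[Corollary~3.2(a)]{DHK} and the earlier work \cite{AS} on strict topologies. Its proof adapts the gliding hump method that is traditionally used for Schur's theorem on $\ell^1$ and for Nikodym's convergence theorem; see \cite[Chapter~VII]{Diestel} for these theorems. None of the results just mentioned is used below.

\section{Convergence properties of strong Feller operators}

\subsection{Radon measures and kernels}

From now on, $E$ is a Hausdorff space and scalars are real or complex. We write $B_b(E)$ for the bounded Borel functions on $E$, with the supremum norm $\|\cdot\|_\infty$, and $C_b(E)$ for the continuous ones among them. All measures are finite Borel measures. The variation of a measure $\mu$ satisfies
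\begin{equation}\label{eq.variation}
    |\mu|(A) = \sup\Big\{ \Big| \int_E f \, \ud\mu \Big| : f \in B_b(E),\ |f| \leq \one_A \Big\},
\end{equation}
and $\|\mu\|_{\TV} \coloneqq |\mu|(E)$.

We call $\mu$ \emph{Radon} if, for each Borel set $A$, the number $|\mu|(A)$ is the supremum of $|\mu|(C)$ over the compact sets $C \subseteq A$. It is immediate that a norm convergent series of positive Radon measures is Radon, and that $\mu$ is Radon if $|\mu| \leq \lambda$ for a Radon measure $\lambda$. For a positive Radon measure $\nu$, the union of all open null sets is again null, since each of its compact subsets is covered by finitely many of them. The complement of this union is the \emph{support} of $\nu$.

\begin{defn}
    A \emph{kernel} is a family $k = (k_x)_{x \in E}$ of Radon measures with $\|k\| \coloneqq \sup_x \|k_x\|_{\TV} < \infty$ such that $x \mapsto k_x(A)$ is a Borel function for each Borel set $A$. Its \emph{kernel operator} acts on $B_b(E)$ by $Tf(x) = \int_E f \, \ud k_x$. We say that $T$ is
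    \begin{enumerate}[\upshape (i)]
        \item \emph{strong Feller} if all the functions $x \mapsto k_x(A)$ are continuous;
        \item \emph{ultra Feller} if $x \mapsto k_x$ is continuous for $\|\cdot\|_{\TV}$.
    \end{enumerate}
\end{defn}

Simple functions are dense in $B_b(E)$, so a strong Feller operator maps $B_b(E)$ into $C_b(E)$. The operators in \cite{DHK} are the restrictions of ours to $C_b(E)$.

\subsection{Pointwise convergence on supports}

The following lemma provides the first step. Part~\ref{i.radon} is needed only to check that a product of strong Feller operators has a kernel of Radon measures.

\begin{lem}\label{l.support}
    Let $S$ be a strong Feller operator with kernel $\ell$, and let $\nu$ be a positive Radon measure with support $Y$. Then the following hold:
    \begin{enumerate}[\upshape (a)]
        \item\label{i.radon} The formula $\lambda(A) \coloneqq \int_E |\ell_y|(A) \, \nu(\ud y)$ defines a Radon measure.
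        \item\label{i.subsequence} Every bounded sequence $(f_n)_n$ in $B_b(E)$ has a subsequence along which $Sf_n(y)$ converges for all $y \in Y$.
    \end{enumerate}
\end{lem}

\begin{proof}
    By \eqref{eq.variation}, the function $y \mapsto |\ell_y|(A)$ is the supremum of the continuous functions $|Sf|$ with $|f| \leq \one_A$, and so it is lower semicontinuous. Hence $\lambda$ is well defined, and it is a finite measure by monotone convergence. Moreover, the set $\{y : |\ell_y|(A) > 0\}$ is open, so it is $\nu$-null exactly when it misses $Y$. Thus,
    \begin{equation}\label{eq.null}
        \lambda(A) = 0 \quad \Longleftrightarrow \quad |\ell_y|(A) = 0 \text{ for all } y \in Y.
    \end{equation}

    \ref{i.radon}: Given a Borel set $A$, choose compact sets $C_1 \subseteq C_2 \subseteq \dots \subseteq A$ such that $\lambda(C_n)$ tends to the supremum of $\lambda$ over all compact subsets of $A$. Then every compact subset of $N \coloneqq A \setminus \bigcup_n C_n$ is $\lambda$-null, and hence $|\ell_y|$-null for $y \in Y$. As $\ell_y$ is Radon, $|\ell_y|(N) = 0$ for $y \in Y$. Now \eqref{eq.null} gives $\lambda(N) = 0$, that is, $\lambda(C_n) \to \lambda(A)$. \smallskip

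    \ref{i.subsequence}: Pass to a subsequence that converges weakly in $L^2(\lambda)$. Then $\int_E f_n p \, \ud\lambda$ converges for every $p \in L^2(\lambda)$. The same follows for every $p \in L^1(\lambda)$, because $L^2(\lambda)$ is dense in $L^1(\lambda)$ and the $f_n$ are uniformly bounded. For $y \in Y$, \eqref{eq.null} and the Radon--Nikodym theorem give $\ell_y = p_y \lambda$ with $p_y \in L^1(\lambda)$. So $Sf_n(y) = \int_E f_n p_y \, \ud\lambda$ converges.
\end{proof}

\subsection{Uniform convergence on compact sets}

We turn to the second step. From a sequence for which it fails, we build a single bounded Borel function whose image is discontinuous.

\begin{lem}\label{l.signs}
    Let $T$ be a strong Feller operator, and let $(g_n)_n$ be a bounded sequence in $B_b(E)$ that converges pointwise to $g$. Then $Tg_n \to Tg$ uniformly on every compact set $K \subseteq E$.
\end{lem}

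\begin{proof}
    Let $k$ be the kernel of $T$. We may take $g = 0$. If the claim fails, then, along a subsequence, $|Tg_n(x_n)| > 3\eps$ for some $\eps > 0$ and some points $x_n \in K$. The functions $G_n \coloneqq \sup_{j \geq n} |g_j|$ decrease pointwise to $0$, so $\int_E G_n \, \ud|k_z| \to 0$ for each fixed $z \in E$. Passing to a subsequence of the triples $(x_n, g_n, G_n)$, we can therefore achieve that
    \begin{equation}\label{eq.tail}
        \int_E G_{n+1} \, \ud |k_{x_n}| < \eps \qquad \text{for all } n,
    \end{equation}
    while still $|g_n| \leq G_n$ and $G_n \downarrow 0$. Put $u_n \coloneqq (1 - G_{n+1}/G_n)\, g_n$, with $u_n \coloneqq 0$ where $G_n = 0$. Then
    \[
        |u_n| \leq G_n - G_{n+1} \qquad \text{and} \qquad |g_n - u_n| \leq G_{n+1}.
    \]
    The second inequality and \eqref{eq.tail} give $|Tu_n(x_n)| > 2\eps$.

    Let $x \in K$ be a cluster point of $(x_n)_n$. For any scalars $a$ and $b$, one of the numbers $|a \pm b|$ is at least $|b|$. Starting from $h_0 \coloneqq 0$, we can thus choose the signs in $h_n \coloneqq h_{n-1} \pm u_n$ one after another so that
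    \[
        |Th_n(x_n) - Th_{n-1}(x)| = \big| Th_{n-1}(x_n) - Th_{n-1}(x) \pm Tu_n(x_n) \big| > 2\eps.
    \]
    Since $\sum_{j > n} |u_j| \leq G_{n+1}$, the functions $h_n$ converge pointwise to some $h \in B_b(E)$, and $|h - h_n| \leq G_{n+1}$ for all $n \geq 0$. Consequently,
    \[
        |Th(x_n) - Th(x)| > 2\eps - \int_E G_{n+1} \, \ud|k_{x_n}| - \int_E G_n \, \ud|k_x| > \eps - \int_E G_n \, \ud|k_x|.
    \]
    The right-hand side tends to $\eps$. This is impossible, since $Th$ is continuous and $x$ is a cluster point of $(x_n)_n$.
\end{proof}

\section{The ultra Feller property of products}

Recall that if $E$ is \emph{compactly generated}, then a map from $E$ into a topological space is continuous as soon as its restrictions to compact sets are. We are ready for the main result.

\begin{thm}\label{t.product}
    Let $S$ and $T$ be strong Feller operators on a Hausdorff space $E$. Then $TS$ is a kernel operator, and its kernel is continuous in total variation on every compact subset of $E$. In particular, if $E$ is compactly generated, then $TS$ is ultra Feller.
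\end{thm}

\begin{proof}
    Let $k$ and $\ell$ be the kernels of $T$ and $S$, and put
    \[
        m_x(A) \coloneqq TS\one_A(x) = \int_E \ell_y(A) \, k_x(\ud y).
    \]
    This is continuous in $x$ and, by dominated convergence, countably additive in $A$. We have $|m_x| \leq \lambda$, where $\lambda$ is the measure from Lemma~\ref{l.support}\ref{i.radon} for $\nu = |k_x|$. So $m_x$ is Radon and $\|m_x\|_{\TV} \leq \|k\| \|\ell\|$. The identity $TSf(x) = \int_E f \, \ud m_x$ extends from simple functions to $B_b(E)$. Hence $TS$ has the kernel $m$. \smallskip

    Fix a non-empty compact set $K \subseteq E$ and write $\|\varphi\|_K \coloneqq \sup_K |\varphi|$. We claim that
    \[
        \mathcal{F} \coloneqq \{ (TSf)|_K : f \in B_b(E),\ \|f\|_\infty \leq 1 \}
    \]
    is totally bounded in $C(K)$, i.e., that each of its sequences has a Cauchy subsequence. Let $\|f_n\|_\infty \leq 1$ for $n \in \N$. For $i, j \in \N$, choose a point $x_{ij} \in K$ where $|TS(f_i - f_j)|$ attains its maximum over $K$. Let $Y$ be the support of the Radon measure
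    \[
        \nu \coloneqq \sum_{i,j \in \N} 2^{-i-j} |k_{x_{ij}}|,
    \]
    and put $g_n \coloneqq \one_Y Sf_n$. Each $k_{x_{ij}}$ is concentrated on $Y$, so
    \[
        \|TSf_i - TSf_j\|_K = |T(g_i - g_j)(x_{ij})| \leq \|Tg_i - Tg_j\|_K \qquad \text{for all } i, j \in \N.
    \]
    By Lemma~\ref{l.support}\ref{i.subsequence}, a subsequence of $(g_n)_n$ converges pointwise on $E$. Along this subsequence, $(Tg_n)_n$ is Cauchy for $\|\cdot\|_K$ by Lemma~\ref{l.signs}, and hence so is $(TSf_n)_n$. The claim follows. \smallskip

    Finally, let $x \in K$ and $\eps > 0$. Choose a finite $\eps$-net in $\mathcal{F}$, and a neighbourhood $U$ of $x$ in $K$ on which each member of the net stays within $\eps$ of its value at $x$. By \eqref{eq.variation},
    \[
        \|m_z - m_x\|_{\TV} = \sup_{\varphi \in \mathcal{F}} |\varphi(z) - \varphi(x)| \leq 3\eps \qquad \text{for all } z \in U. \qedhere
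    \]
\end{proof}

\begin{rem}
    In \cite{DHK}, conditions (a) and (b) from the introduction serve to produce one subsequence that works for all compact sets at once. Such a subsequence need not exist in general \cite[Example~3.3]{DHK}. In the proof above, the subsequence is allowed to depend on $K$, which is why these conditions do not appear.
\end{rem}

Our closing example shows that the last assertion of Theorem~\ref{t.product} fails without compact generation, even on a completely regular space that satisfies (a).

\begin{example}
    Let $(e_n)_n$ be the unit vectors of $\ell^1$, and give $W \coloneqq \{e_i - e_j : i, j \in \N\}$ the weak topology. Let $E$ be the topological sum of $W$ and the discrete space $\N$. This is a countable, completely regular Hausdorff space. Define
    \[
        k_n \coloneqq \delta_n \quad (n \in \N), \qquad k_w \coloneqq \sum_{n \in \N} w_n \delta_n \quad (w \in W).
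    \]
    The associated operator satisfies $Tf(n) = f(n)$ and $Tf(w) = \sum_n w_n f(n)$. So $T$ is strong Feller and $T^2 = T$. By the Bolzano--Weierstrass theorem, applied to finitely many bounded sequences at a time, every neighbourhood of $0$ in $W$ contains a point $w = e_i - e_j$ with $i \neq j$. As $\|k_w - k_0\|_{\TV} = 2$ for such a point, $T^2$ is not ultra Feller.
\end{example}

\end{document}
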